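# Constant Mean Curvature Slices of the Kerr-de Sitter Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akcay and Matzner described the spatial sections of extended Kerr-de Sitter spacetime by analogy with the Kastor-Traschen chart of a non-rotating hole, whose slices have constant mean curvature (CMC). Here we construct CMC sections in the rotating spacetime itself. We treat the closed universes obtained by periodic identification, for every mass and spin with non-degenerate horizons, including $a>M$. We prove that CMC Cauchy surfaces exist for almost every mean curvature in the range $|K|<\sqrt{3\Lambda}$, and for none outside it. For every value of the enclosed four-volume we find a Cauchy surface of greatest three-volume, and it is CMC. Finally, of the four pairings of black and white holes noted by Akcay and Matzner, the two mixed ones never occur on a CMC section.

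## I. INTRODUCTION

In a universe with cosmological constant $\Lambda=3H^2>0$, the appearance of space depends strongly on how spacetime is sliced. A geometric way to choose is to require that the mean curvature $K$ be constant on each slice. The round 3-spheres of de Sitter spacetime have this property, and their mean curvatures fill the range $|K|<3H=\sqrt{3\Lambda}$. The flat de Sitter slices have $K=3H$, as do the slices of the Kastor-Traschen solution [1].

The rotating black hole in such a universe is Carter's Kerr-de Sitter (KdS) solution [2]. Akcay and Matzner [3] mapped its admissible spins and pictured its spatial sections as spheres with a hole at each pole. They noted that each hole may be black or white, depending on the section. Lacking a rotating version of the Kastor-Traschen chart, they argued by approximate comparison with the charged, non-rotating case. The maximal extension has since been described in detail [4–6].

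Much less is known about its CMC sections. Beig and Heinzle [7] constructed CMC slicings of the closed Schwarzschild-de Sitter universes, using spherical symmetry. With rotation, the only closed CMC section we know of in the literature is the maximal slice $t=$ constant (see [8]), which closes up only for special identifications. Non-compact rotating CMC slices have been computed numerically [9, 10]. The general existence theorems [11–13] need barrier surfaces, and the theorem of Galloway and Ling for $\Lambda>0$ [14] needs a Cauchy surface with $K\ge3H$. Barriers produce stable slices, whereas we will see that every CMC slice of a closed KdS universe is unstable.

By a *slice* we mean a smooth spacelike Cauchy surface. Its three-volume is $A$, and $W$ is the signed four-volume between it and a fixed reference slice. The closed universes are defined in Section III.

**Theorem.** *Let $\mathcal M$ be a closed KdS universe with one period, with any admissible mass, spin and charge, and any twist.*

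**(A)** *Every CMC slice has $|K|<\sqrt{3\Lambda}$. For almost every $K$ in this range there is an axisymmetric slice of constant mean curvature $K$.*

**(B)** *For every $w\in\mathbb R$, among all slices with $W=w$ there is one of greatest three-volume $\mathcal A(w)$. It has constant mean curvature $K_w$. The function $\mathcal A$ is Lipschitz, $\mathcal A'(w)=K_w$ almost everywhere, and $\mathcal A(w)/w\to\pm\sqrt{3\Lambda}$ as $w\to\pm\infty$.*

**(C)** *No CMC slice of the extended spacetime shows both a black hole and a white hole.*

The slices in (A) and (B) lift to the infinite extension and to closed universes with any number of periods.

Our main observation is that the four-volume can replace barriers: up to time translation, slices of bounded $W$ cannot escape to infinity. We combine this with spacelike mean curvature flow [13, 15] and Struwe's monotonicity trick [16]. In Riemannian geometry that trick likewise gives CMC surfaces for almost every mean curvature [17], and penalizing the enclosed volume is also an established device [18].

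Section II uses the non-rotating case to introduce the method. Section III collects the causal properties of KdS, and Section IV proves the theorem. Two technical steps are left to the appendices.

## II. SCHWARZSCHILD-DE SITTER UNIVERSE

On a spherically symmetric CMC slice of Schwarzschild-de Sitter spacetime, the areal radius obeys
$$\Big(\frac{dr}{dl}\Big)^2=1-\frac{2M}{r}-H^2r^2+\Big(\frac{Kr}{3}-\frac{C}{r^2}\Big)^2,$$
where $l$ is proper distance and $C$ is a constant. From the periodic solutions, Beig and Heinzle [7] obtained a slicing of each closed universe along which $K$ runs from $-3H$ to $3H$. They also observed that $C$ decides whether all the throats are black or all are white.

Rotation destroys this ordinary differential equation, but two things survive. One is the constant $C$, which is a Killing flux. The other is a variational principle. Let $\nu$ be the future unit normal of a slice, $k=\nabla\nu$ its second fundamental form, $K=\operatorname{tr}k$, and $D$ its covariant derivative. In any spacetime, a displacement $N\nu$ gives
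$$\delta W=\int N,\qquad \delta A=\int KN,\qquad \delta K=D^2N-\mathcal PN,\tag{1}$$
where $D^2$ is the Laplacian and $\mathcal P=|k|^2+\mathrm{Ric}(\nu,\nu)$. The slices of constant mean curvature $K$ are therefore the critical points of
$$F_K=A-KW .$$

For $|K|<3H$ this functional is unbounded above both in the far future and in the far past, so we look for a saddle in between. The difficulty is compactness, which fails in pure de Sitter spacetime. There, boosts carry the equator arbitrarily far without changing $A$ or $W$. This is possible because the past of a point of $\mathcal J^+$ misses the future of the antipodal point of $\mathcal J^-$. A black hole removes this possibility, in the spirit of the time delay theorem of Gao and Wald [19], as we show next.

## III. KERR-DE SITTER SPACETIME

We allow an electric charge $Q$, which costs nothing. The metric is
$$ds^2=\rho^2\Big[\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big]+\frac{\Delta_\theta\sin^2\theta}{\rho^2\Xi^2}\big[a\,dt-(r^2+a^2)d\phi\big]^2-\frac{\Delta_r}{\rho^2\Xi^2}\big[dt-a\sin^2\theta\,d\phi\big]^2,\tag{2}$$
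where $a\ge0$, $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+H^2a^2\cos^2\theta$, $\Xi=1+H^2a^2$ and
$$\Delta_r=(r^2+a^2)(1-H^2r^2)-2Mr+Q^2 .$$
The volume density is $\sqrt{-g}=\rho^2\sin\theta/\Xi^2$. The Einstein-Maxwell equations give $\mathrm{Ric}(\nu,\nu)\ge-\Lambda$, so that
$$\mathcal P\ge K^2/3-\Lambda.\tag{3}$$

We call the parameters *admissible* if
$$\Delta_r=-H^2(r-r_-)(r-r_+)(r-r_C)(r+r_-+r_++r_C),\qquad 0\le r_-<r_+<r_C .$$
For $Q=0$ this is the region mapped in [3], without its degenerate boundary. Comparing coefficients gives
$$1-H^2a^2=H^2(r_-^2+r_+^2+r_C^2+r_-r_++r_-r_C+r_+r_C),$$
$$a^2+Q^2=H^2r_-r_+r_C(r_-+r_++r_C).$$
The first identity shows that $Hr_C<1$ and $H^2r_+(r_-+r_++r_C)<1$. The second then gives $a^2\le r_-r_C$. Thus
$$Ha<Hr_C<1.\tag{4}$$
We also have
$$|\Delta_r|<H^2r^2(r^2-r_C^2)\qquad\text{for }r>r_C.\tag{5}$$
To see this, apply $(r-x)(r+x+y)=r(r+y)-x(x+y)$, first with $(x,y)=(r_-,r_++r_C)$ and then with $(x,y)=(r_+,r_C)$.

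The extended spacetime $\widetilde{\mathcal M}$ is the usual infinite horizontal chain of blocks with $r>r_-$ [2, 5, 6]. Stationary blocks, $r_+<r<r_C$, are joined alternately at two kinds of bifurcation sphere. A sphere $r=r_+$ has a black hole $\mathcal B^+$ to its future and a white hole $\mathcal B^-$ to its past. A sphere $r=r_C$ has cosmological blocks $\mathcal C^+$ and $\mathcal C^-$ there.

We use the projection diagram of Chruściel, Ölz and Szybka [6]. Put
$$P=(r^2+a^2)^2-a^2\Delta_r,\qquad dr_*=\Xi\sqrt P\,dr/\Delta_r .$$
Here $P>0$. This is clear where $\Delta_r\le0$. In the stationary blocks it holds because $2Mr-Q^2>(r_+^2+a^2)(1-H^2r_+^2)>0$, which gives $\Delta_r<r^2+a^2$. From Eq. (2),
$$\rho^2\,|dt\pm dr_*|^2=\Xi^2a^2\big(\sin^2\theta/\Delta_\theta-1\big)\le0 .$$

Around the bifurcation sphere at $r_h=r_+$ or $r_C$, let $U,V$ be the Kruskal coordinates built from $t\mp r_*$ and the surface gravity $\kappa_h>0$. Both are taken to increase to the future. The regular angle is $\phi_h=\phi-\Omega_ht$, with $\Omega_h=a/(r_h^2+a^2)$. Along the principal null geodesics $dt/dr=\pm\Xi(r^2+a^2)/\Delta_r$, and
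$$\frac{dr_*}{dr}-\frac{\Xi(r^2+a^2)}{\Delta_r}=-\frac{\Xi a^2}{\sqrt P+r^2+a^2}$$
is smooth and integrable. So $U$ and $V$ differ from the standard Kruskal coordinates by smooth factors that are bounded above and below.

Forgetting the angles maps causal curves to causal curves of the two-dimensional diagram. Spacelike Cauchy curves of the diagram therefore lift to axisymmetric slices.

Now consider an isometry that shifts the chain by one period and preserves $r$, $\theta$, $\partial_t$, $\partial_\phi$ and the time orientation. Such isometries form a two-parameter family, any two differing by a time translation and a rotation. We call this freedom the *twist*. The quotient is the *closed KdS universe* $\mathcal M$.

It contains one copy each of $\mathcal B^\pm$ and $\mathcal C^\pm$, and two stationary blocks. The coordinate $t$ increases to the future in one of these, $\mathcal E_1$, and to the past in the other, $\mathcal E_2$. The slices have topology $S^1\times S^2$: they are the spheres of [3] with the two throats identified. A closed universe with $n$ periods is an $n$-fold cover of some $\mathcal M$.

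For the reference slice $\Sigma_0$ we take graphs $t=h_i(r_*)$ in $\mathcal E_i$ with $|h_i'|<1$. They are chosen constant near both ends, so as to join smoothly at the bifurcation spheres. We define
$$W(\Sigma)=\mathrm{vol}\big(I^+(\Sigma_0)\cap I^-(\Sigma)\big)-\mathrm{vol}\big(I^-(\Sigma_0)\cap I^+(\Sigma)\big).$$
The fluxes of $\partial_t$ through the two halves of $\Sigma_0$ are $\pm\int\sqrt{-g}\,dr\,d\theta\,d\phi$, and they cancel. As $\partial_t$ is divergence free, its flux through every slice vanishes. Hence $W$ is invariant under time translation.

**Lemma 1.** *If $p\in\mathcal C^+$ and $q\in\mathcal C^-$ both have sufficiently large $r$, then $q\in I^-(p)$. Moreover, the volumes of $I^-(p)\cap\mathcal C^+$ and $I^+(q)\cap\mathcal C^-$ tend to infinity with $r(p)$ and $r(q)$ respectively.*

*Proof.* Consider curves in $\mathcal C^+$ along which $dt=a\sin^2\theta\,d\phi$. On them
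$$d\phi_C=\frac{r_C^2+a^2\cos^2\theta}{r_C^2+a^2}\,d\phi,$$
so the path in $(r,\theta,\phi_C)$ can be chosen freely, and
$$\frac{ds^2}{\rho^2}=-\frac{dr^2}{|\Delta_r|}+\frac{d\theta^2}{\Delta_\theta}+\frac{\Delta_\theta(r_C^2+a^2)^2}{\Xi^2(r_C^2+a^2\cos^2\theta)^2}\sin^2\theta\,d\phi_C^2 .$$
By Eq. (4), $1\le\Delta_\theta\le(1+a^2\cos^2\theta/r_C^2)^2$ and
$$\Xi r_C-H(r_C^2+a^2)=(1-Hr_C)(r_C-Ha^2)>0 .$$
It follows that
$$\frac{ds^2}{\rho^2}\le-\frac{dr^2}{|\Delta_r|}+\frac{d\omega^2}{H^2r_C^2},$$
where $d\omega^2$ is the unit round metric in $(\theta,\phi_C)$. By Eq. (5),
$$Hr_C\int_{r_C}^\infty\frac{dr}{\sqrt{|\Delta_r|}}>\int_{r_C}^\infty\frac{r_C\,dr}{r\sqrt{r^2-r_C^2}}=\frac\pi2 .$$
So for large $r(p)$, a past-directed timelike curve from $p$ can travel an angle $\pi/2$ in any direction. It can then descend at fixed $t,\theta,\phi$ to the bifurcation sphere. Thus $I^-(p)$ contains a closed hemisphere of that sphere. The same is true of $I^+(q)$, and two closed hemispheres always meet.

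For $r\ge2r_C$, Eq. (2) gives $ds^2\le-c\,dr^2/r^2+Cr^2dx^2$, where $dx^2$ is the standard metric on the $(t,\theta,\phi)$ cylinder $\mathbb R\times S^2$. Here and below, $c$ and $C$ denote positive constants. At each $r$ between $2r_C$ and $r(p)/2$, the set $I^-(p)$ therefore contains a ball of $dx$-radius $c/r$. Its volume is at least $c\int r^2r^{-3}dr$, which diverges with $r(p)$. The argument for $q$ is the same. ∎

We also need the behavior near $r_-$. The level sets of $r$ in $\mathcal B^\pm$ have mean curvature
$$K=\mp\rho^{-2}\,\partial_r\big(\rho\sqrt{|\Delta_r|}\big)\longrightarrow\mp\infty\qquad\text{as }r\downarrow r_-,\tag{6}$$
uniformly in $\theta$. This includes the case $a=Q=0$, where $r_-=0$. Given $B>0$, choose $r_B\in(r_-,r_+)$ so that $\mp K>B$ on all the level sets with $r\le r_B$.

## IV. GLOBAL STRUCTURE

Fix $r_0\in(r_+,r_C)$, and let $Z_i$ be the cylinder $r=r_0$ in $\mathcal E_i$. The Killing field
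$$\zeta=\partial_t+\frac{a}{r_0^2+a^2}\,\partial_\phi$$
is timelike on both cylinders. It is future directed on $Z_1$ and past directed on $Z_2$.

### A. Constraints on CMC slices

Let $\Sigma\subset\mathcal M$ be a CMC slice. Isometries preserve $K$, so by Eq. (1) the function $N=-g(\zeta,\nu)$ obeys $D^2N=\mathcal PN$. Hence
$$\int\big(|DN|^2+\mathcal PN^2\big)=0 .$$
If $K^2\ge3\Lambda$, Eq. (3) forces $N$ to be constant. But $N$ is positive on $Z_1$ and negative on $Z_2$. This proves the first statement of (A). Since $N$ changes sign, it also shows that $-D^2+\mathcal P$ has a negative eigenvalue, which is the instability mentioned in the Introduction.

Next we prove (C), using a balancing formula of the kind introduced in [20]. Let $\Sigma$ be a CMC slice of $\widetilde{\mathcal M}$. We call a hole *black* on $\Sigma$ if its bifurcation sphere lies in $I^-(\Sigma)$, and *white* if that sphere lies in $I^+(\Sigma)$.

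In the Kruskal chart of each hole, with the charts related by the shift, the Killing field $\chi=\partial_t+\Omega_+\partial_\phi$ equals $\kappa_+(V\partial_V-U\partial_U)$. For the $j$th hole, let $S_j$ be the sphere $\Sigma\cap\{U=0\}$. Let $\eta$ be its unit normal within $\Sigma$, pointing toward $U<0$, and put
$$C_j=\int_{S_j}g(\chi,\eta)=\kappa_+\int_{S_j}V\,g(\partial_V,\eta).$$
On $U=0$ the vector $\partial_V$ is a positive multiple of $-\nabla U$, so $g(\partial_V,\eta)>0$. Thus $C_j>0$ for a black hole and $C_j<0$ for a white one.

Killing's equation shows that the part of $\chi$ tangent to $\Sigma$ has divergence $K\,g(\chi,\nu)$. Therefore $C_{j+1}-C_j=K\int g(\chi,\nu)$, where the integral is over the portion of $\Sigma$ between $S_j$ and $S_{j+1}$. Now $\chi$ is divergence free and tangent to both horizons. This integral is then unchanged if we replace $\Sigma$ by the lift of $\Sigma_0$. There it vanishes, since $\partial_\phi$ is tangent to $\Sigma_0$ and the two fluxes of $\partial_t$ cancel. All the $C_j$ are equal, which proves (C).

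### B. Slices of bounded four-volume

Put $\hat t=t$ on $Z_1$ and $\hat t=-t$ on $Z_2$. Since $\zeta$ is timelike there and $S^2$ is compact, there is a constant $b$ such that two points of $Z_i$ are timelike related whenever their values of $\hat t$ differ by at least $b$. So $\hat t$ varies by at most $b$ on $\Sigma\cap Z_i$, for any slice $\Sigma$.

Let $T_i$ be the maximum of $\hat t$ on $\Sigma\cap Z_i$. Time translation shifts $T_1$ and $T_2$ oppositely. Exactly one translate of $\Sigma$ therefore has $T_1=T_2=T$, and we call it *balanced*.

**Lemma 2.** *Given $w_0$ and $r_1>r_-$, the balanced slices with $|W|\le w_0$ and $r\ge r_1$ all lie in one compact subset of $\mathcal M$.*

*Proof.* Use the Kruskal chart of the hole where $r\le r_0$, and the cosmological chart where $r\ge r_0$.

A point with $V>0$ is reached from one of the $Z_i$ by a future-directed principal null geodesic. Along it $V$ changes by a bounded factor, so $V$ is comparable to $e^{\kappa_h\hat t}$, evaluated at the starting point. If the point lies on $\Sigma$, the starting point has $\hat t\le T$. The same reasoning applies to $U>0$, and its time reverse applies to negative values. On a balanced slice, therefore,
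$$-Ce^{-\kappa_hT}\le U,V\le Ce^{\kappa_hT}.\tag{7}$$
Likewise $U,V\le C$ throughout $J^-(\Sigma_0)$.

Suppose that a sequence of balanced slices with $r\ge r_1$ is contained in no compact set. We show that $W$ is unbounded along it. Passing to a subsequence, we have one of two cases.

*First case: $|T|\to\infty$.* Say $T\to+\infty$; the other sign is the time reverse. On the part of $\Sigma$ in $J^-(\Sigma_0)$ we have $-o(1)\le U,V\le C$. In $\mathcal B^-$ and $\mathcal C^-$ this gives $UV=o(1)$, so that part stays in a compact set. The negative term in $W$ is then bounded. The positive term includes the region $|r-r_0|\le c$, $C\le t\le T-C$ of $\mathcal E_1$, whose volume grows linearly in $T$. Hence $W\to+\infty$.

*Second case: $T$ is bounded.* By Eq. (7), the slices can only escape through $r\to\infty$. Say they do so in $\mathcal C^+$, the other possibility being the time reverse. Slices are achronal, so Lemma 1 shows that $r$ stays bounded on their parts in $\mathcal C^-$. The negative term in $W$ is again bounded, and the positive term diverges by Lemma 1. ∎

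### C. Mean curvature flow

Given a smooth function $f$ of one variable, we move slices by
$$\partial_sx=(K-f)\,\nu,\qquad f=f\big(W(\Sigma_s)\big).\tag{8}$$
This is a quasilinear parabolic equation with a nonlocal term of order zero. It has unique short-time solutions, which depend continuously on their data (compare [13, 15]). It commutes with time translations and rotations. By Eq. (1),
$$\frac{dW}{ds}=\int(K-f),\qquad \frac{dA}{ds}=\int K(K-f),\qquad(\partial_s-D^2)K=-\mathcal P\,(K-f).\tag{9}$$

The flow keeps away from $r_-$. Suppose $|f|\le B$, and that the minimum of $r$ on $\Sigma_s$ is at most $r_B$. If it is attained in $\mathcal B^+$, the slice touches a level set of $r$ from the past. There $K<-B$ by Eq. (6), so the slice moves to the past and $r$ increases. The same conclusion holds in $\mathcal B^-$. Consequently
$$\min_{\Sigma_s}r\ge\min\big(r_B,\ \text{initial minimum of }r\big).\tag{10}$$
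The same comparison, together with $|K|<3H$, shows that $r>r_{3H}$ on every CMC slice.

We give the set of slices the $C^\infty$ topology of graphs. The following lemma is proved in Appendix A.

**Lemma 3.** *Fix $f$, $w_0$ and $r_1>r_-$.*

*(i) A solution of Eq. (8) can be continued as long as its slices satisfy $|W|\le w_0$ and $r\ge r_1$.*

*(ii) Given $s_0>0$, there is a compact set of slices that contains the balanced translate of $\Sigma_s$ whenever $s\ge s_0$ and these bounds hold on $[0,s]$.*

*(iii) The balanced CMC slices with $|W|\le w_0$ form a compact set.*

We will also use a supply of test slices, constructed in Appendix B.

**Lemma 4.** *There is a path-connected family of axisymmetric slices which contains, for all large $R$, slices $\Sigma_R^\pm$ with*
$$W=\pm\frac{8\pi}{3\Xi^2}R^3\big(1+o(1)\big),\qquad A\ge\big(3H-o(1)\big)|W| .$$

In particular, every real number is the four-volume of some slice.

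### D. Slices of greatest volume

We now prove (B). Start from any slice $\Sigma$ with $W=w$, and run the flow with $f=m(W-w)$, where $m\ge1$. Choose $B>3H$ larger than the maximum of $|K|$ on $\Sigma$.

We claim that $|f|<B$ at all times. As long as $|f|\le B$, Eqs. (3) and (9) and the maximum principle give $|K|\le B$. At a first time when $f=B$ we would have $\int(K-B)=dW/ds\ge0$. This forces $K\equiv B$, contradicting Section IV A. The value $f=-B$ is excluded in the same way.

So $W$ stays bounded. By Eq. (10) and Lemma 3, the flow exists for all time, and its balanced translates stay in a compact set. The quantity $E=A-\frac m2(W-w)^2$ is therefore bounded, and
$$\frac{dE}{ds}=\int(K-f)^2 .$$
Along some sequence of times the right-hand side tends to zero. A subsequence of the balanced translates then converges to a slice $\Sigma'$ with constant $K=m(W-w)$. Since $E$ increases and $|K|<3H$,
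$$A(\Sigma')\ge A(\Sigma),\qquad|W(\Sigma')-w|<3H/m .$$

Let $\mathcal A(w)\le\infty$ be the supremum of $A$ over slices with $W=w$. Apply this construction to a maximizing sequence, with $m\to\infty$. By Lemma 3(iii), a subsequence of the resulting slices converges to a CMC slice $\Sigma_w$ with $W=w$ and $A\ge\mathcal A(w)$. Thus $\mathcal A(w)$ is finite and attained.

Moving $\Sigma_w$ along its normal geodesics gives
$$\mathcal A(w+\delta)\ge\mathcal A(w)+K_w\delta-O(\delta^2)\tag{11}$$
for small $\delta$ of either sign. So $\mathcal A$ is lower semicontinuous. It is upper semicontinuous by Lemma 3(iii). By Eq. (11), its right Dini derivatives exceed $-3H$ and its left ones are below $3H$. Hence $\mathcal A$ is Lipschitz with constant $3H$, and $\mathcal A'=K_w$ wherever it is differentiable. The Lipschitz bound and Lemma 4 together give $\mathcal A(w)/|w|\to3H$. This completes (B).

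### E. Slices of prescribed mean curvature

It remains to prove the existence statement in (A). By time reversal, it is enough to treat almost every $K$ in an arbitrary interval $[K_1,K_2]\subset(0,3H)$.

By Lemma 4 we can choose $\Sigma^\pm=\Sigma_R^\pm$ so that
$$W(\Sigma^-)<0<W(\Sigma^+),\qquad F_K(\Sigma^\pm)>\mathcal A(0)+1$$
for all $K$ in the interval. Join them by a path of axisymmetric slices, and choose $r_1\in(r_-,r_{3H}]$ so that $r\ge r_1$ along it. Let $\Gamma$ be the set of all continuous paths from $\Sigma^-$ to $\Sigma^+$ through axisymmetric slices with $r\ge r_1$. Define
$$\mu(K)=\sup_{\gamma\in\Gamma}\ \min_\gamma F_K .$$
Every path crosses $W=0$, so $-\infty<\mu(K)\le\mathcal A(0)$.

Since $A>0$, any slice with $F_K\le\mathcal A(0)+1$ satisfies
$$W\ge-w_1,\qquad w_1=\big(\mathcal A(0)+1\big)/K_1.\tag{12}$$
For $K'>K$, evaluate $F_{K'}=F_K-(K'-K)W$ at the point of a path where $F_K$ is least. This gives $\mu(K')\le\mu(K)+w_1(K'-K)$. Thus $\mu(K)-w_1K$ is non-increasing, and $\mu$ is differentiable almost everywhere.

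Fix an interior point $K$ of differentiability. Write $\mu=\mu(K)$ and $L=|\mu'(K)|+2$. For every small $\delta\in(0,1)$ there is a path $\gamma_\delta\in\Gamma$ on which $F_{K+\delta}\ge\mu-L\delta$.

On the part of this path where $F_K\le\mu+\delta$, we have $W=(F_K-F_{K+\delta})/\delta\le L+1$. Together with Eq. (12), this shows that on that part
$$|W|\le w_0:=\max(w_1,L+1),\qquad F_K\ge\mu-(L+w_1)\delta.\tag{13}$$
The bound $w_0$ does not depend on $\delta$.

Suppose now that no axisymmetric slice has constant mean curvature $K$. We run the flow (8) with $f\equiv K$, and write $K_\Sigma$ for the mean curvature of the moving slice. The flow preserves axisymmetry and, by Eq. (10), the condition $r\ge r_1$. Along it
$$\frac{dF_K}{ds}=\int(K_\Sigma-K)^2>0 .$$

We claim that there is an $\epsilon>0$ such that the flow raises $F_K$ by at least $2\epsilon$, starting from any axisymmetric slice with $|W|\le w_0$ and $r\ge r_1$. Follow the flow until $s=1$ or until $|W|=w_0+1$, whichever comes first. Lemma 3(i) allows this. During this time $A$ is at most $A_*$, the maximum of $\mathcal A$ on $[-w_0-1,w_0+1]$.

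If $|W|$ reaches $w_0+1$, the Cauchy-Schwarz inequality gives
$$1\le\int ds\int|K_\Sigma-K|\le\big(A_*\,\Delta F_K\big)^{1/2},$$
so the gain $\Delta F_K$ is at least $1/A_*$. Otherwise, for $\frac12\le s\le1$ the balanced translates lie in a fixed compact set of axisymmetric slices, by Lemma 3(ii). On that set $\int(K_\Sigma-K)^2$ is continuous and nowhere zero, so it has a positive minimum. This proves the claim.

Let $s(\Sigma)$ be the time at which the gain equals $\epsilon$. It is continuous in $\Sigma$, because $dF_K/ds>0$. Choose a continuous function $\beta:\mathbb R\to[0,1]$ that equals $1$ below $\mu+\delta/2$ and $0$ above $\mu+\delta$. Flow each slice $\Sigma$ of $\gamma_\delta$ for the time $\beta(F_K(\Sigma))\,s(\Sigma)$, leaving it fixed where $\beta=0$.

The endpoints do not move, so the new path belongs to $\Gamma$. By Eq. (13), along it
$$F_K\ge\min\big\{\mu+\delta/2,\ \mu-(L+w_1)\delta+\epsilon\big\}.$$
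For small $\delta$ the right-hand side exceeds $\mu$, contradicting the definition of $\mu$. An axisymmetric slice of constant mean curvature $K$ therefore exists, and the theorem is proved.

## V. CONCLUSION

Every closed Kerr-de Sitter universe has geometrically distinguished spatial sections, one for each value of the four-volume. The mean curvatures of its CMC slices form a subset of full measure in $(-\sqrt{3\Lambda},\sqrt{3\Lambda})$. No smallness of the spin or the mass is needed, so this covers the holes with $a>M$ and those with $\Lambda M^2>1/9$ studied in [3]. On CMC sections the mixed black-white pairings are impossible. To our knowledge, part (B) is new even without rotation.

Some questions remain. We have not shown that the exceptional null set of mean curvatures is empty, as it is for $a=Q=0$ [7]. Nor have we shown that the slices $\Sigma_w$ are unique up to isometry or vary continuously with $w$. One should not expect a foliation in general, since this already fails without rotation when the twist is large [7]. Finally, it would be interesting to know whether suitable translates of $\Sigma_w$ converge, as $w\to\infty$, to a rotating analogue of the Kastor-Traschen slices.

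## APPENDIX A: ESTIMATES FOR THE FLOW

We prove Lemma 3. The gradient estimate is a version of those in [11–13].

Let $\tau$ be a smooth function with timelike gradient, increasing to the future, whose level sets are Cauchy surfaces [21]. Every slice is the graph of $u=\tau|_\Sigma$ along the gradient lines of $\tau$. Put $v=\nu(\tau)>0$. Then $|Du|^2=v^2-\alpha^2$, where $\alpha^2=-g(\nabla\tau,\nabla\tau)$.

We work in a compact slab, normalized so that $\tau\ge0$. There $v\ge\alpha\ge c$. In an orthonormal frame $(\nu,e_i)$ adapted to the slice, the components of a fixed tensor of rank $j$ are $O(v^j)$. Subscripts on $\tau$ will denote spacetime covariant derivatives. Using $\partial_s\nu=DK$ and the Gauss formula, we find
$$(\partial_s-D^2)u=-fv-\tau_{ii},\qquad D_iv=k_{ij}D_ju+\tau_{i\nu},\tag{A1}$$
$$(\partial_s-D^2)v=-|k|^2v-f\tau_{\nu\nu}-2k_{ij}\tau_{ij}-(\nabla_i\nabla^2\tau)_{i\nu}-(D_ik_{ij}-D_jK)D_ju .$$
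By the Codazzi equation, the last bracket is a component of the Ricci tensor. Put $q=|Dv|/v$. For bounded $f$ we obtain
$$(\partial_s-D^2)\log v\le q^2-|k|^2+C|k|v+Cv^2,\qquad q\le|k|+Cv.\tag{A2}$$

Consider $z=\log v+e^{\lambda u}$ with $\lambda\ge1$, and write $\psi=\lambda e^{\lambda u}\ge1$. At a spatial maximum of $z$ we have $q=\psi|Du|\le\psi v$. There are two cases.

- If $|k|>2(\psi+C)v$, then $q^2\le|k|^2/4$ and $C|k|v\le|k|^2/2$.
- If $|k|\le2(\psi+C)v$, we use $q^2-|k|^2\le2C|k|v+C^2v^2$.

In both cases the right-hand side of the first inequality in (A2) is at most $C'\psi v^2$, with $C'$ independent of $\lambda$. By Eq. (A1),
$$(\partial_s-D^2)e^{\lambda u}\le C\psi v^2-\lambda\psi(v^2-\alpha^2).$$
Fix $\lambda$ large. Then $\partial_sz\le-v^2$ at the maximum, whenever $v^2\ge2\alpha^2$ there. Since $v$ is comparable to $e^z$, comparison with an ordinary differential equation gives
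$$v\le C\big(1+(s-s_1)^{-1/2}\big).\tag{A3}$$
This holds as long as the flow has stayed in the slab since time $s_1$, whatever the slice at that time.

Now take a solution as in Lemma 3 and any time $s_1$. Translate the whole solution so that $\Sigma_{s_1}$ is balanced. By Lemma 2, this slice lies in a fixed slab. At the extrema of $u$ we have $v=\alpha$, so Eq. (A1) shows that the range of $u$ widens at a bounded rate. The solution therefore stays in a slightly larger slab for a time $\delta_0$ that is the same for all solutions.

By Eq. (A3), the graph equation is uniformly parabolic on this time interval, away from its left end. The interior Hölder gradient estimate for quasilinear equations [22] applies, and needs only a bound on $f$. It follows that $f(W)$ is Hölder continuous in $s$. The Schauder estimates [22] then bound all derivatives of $u$. The translation that rebalances a slice in the slab is bounded too.

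Taking $s_1$ close to the end of a finite interval of existence gives (i). Taking $s_1=s-\min(s_0,\delta_0)$ gives (ii). CMC slices are stationary solutions with constant $|f|<3H$ and $r>r_{3H}$. The estimates are uniform for such $f$, which gives (iii). ∎

## APPENDIX B: TEST SLICES

We prove Lemma 4. In the two-dimensional diagram of $\mathcal M$, let $x\in S^1$ be a coordinate along $\Sigma_0$. Extend it by requiring $x\pm y$ to be constant on the two families of null lines, with $y=0$ on $\Sigma_0$ and $y$ increasing to the future. This embeds the diagram conformally in a flat cylinder, and each line of constant $x$ meets it in an interval.

Smooth graphs $y=Y(x)$ in the diagram with $|Y'|<1$ lift to axisymmetric slices. They form a convex set, which is our path-connected family.

Let $\Pi_R$ be the segment $r=R$, $|t|\le1$ in $\mathcal C^+$. The boundary of the past of $\Pi_R\cup\Sigma_0$ in the diagram is a 1-Lipschitz graph $Y_R\ge0$ that contains $\Pi_R$. Since $dr_*/dr=O(r^{-2})$, the past of $\Pi_R$ at radius $r\in[2r_C,R]$ is an interval $|t|\le1+O(1/r)$. The rest of the region between $\Sigma_0$ and the graph lies in a compact set independent of $R$. The enclosed four-volume is therefore
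$$\frac{8\pi}{\Xi^2}\int_{2r_C}^R\Big(r^2+\frac{a^2}{3}\Big)\big(1+O(1/r)\big)\,dr+O(1)=\frac{8\pi R^3}{3\Xi^2}+O(R^2).$$
The lift of $\Pi_R$ alone has three-volume
$$\frac{4\pi}{\Xi^2}\int_0^\pi\rho\sqrt{|\Delta_r|}\,\sin\theta\,d\theta=\frac{8\pi HR^3}{\Xi^2}\big(1+o(1)\big).$$

Now mollify $Y_R$ and multiply it by a constant slightly less than $1$. The resulting graphs are smooth and spacelike. They approximate $Y_R$ uniformly, and in $C^1$ on compact subsets of the interior of $\Pi_R$. A close enough approximation changes the two quantities above by less than $1$, and we take its lift as $\Sigma_R^+$. The same construction in $\mathcal C^-$ gives $\Sigma_R^-$. ∎
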